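\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\def\HH{{\mathcal H}}
\def\DD{{\mathcal D}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\Ad{\mathrm{Ad}\,}
\def\inv{^{-1}}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\QED{\hspace*{\fill}Q.E.D.\par\medskip}
\newcommand{\stm}[2]{\par\medskip{\bf #1:} {\sl #2}\par\medskip}

\title{\bf Removing the boundary in CFT\\[2mm]
\large -- a proof by modular groups and dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Longo and Rehren on the removal of the boundary in
conformal field theory are proved without superselection sectors. The
limit far from the boundary is shown to hold in norm.
\end{abstract}

\section{Introduction}

In \cite{LR04}, Longo and Rehren obtained boundary conformal field
theories (BCFT) on the halfspace $M_+=\{(t,x):x>0\}$ from extensions
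$A\subset B$ of a local chiral net $A$. A double cone
$O=I\times J=\{t+x\in I,\ t-x\in J\}$ with closure in $M_+$ carries the
algebras
\begin{equation}\label{alg}
A_+(O)=A(I)\vee A(J)\quad\subset\quad B_+(O)=B(K)'\cap B(L),
\end{equation}
where $K$ is the interval between $J$ and $I$, and $L$ is the smallest
interval containing both.

In \cite{LR09} they showed how to pass from $B_+$ to a theory on the
whole Minkowski plane $M^2$. The product $\xi$ of the vacuum states on
$A(I)$ and $A(J)$ is extended by a conditional expectation $\mu$ to the
state $\varphi=\xi\circ\mu$ on $B_+(O)$. Their first theorem says that
the GNS space of $\varphi$ carries two commuting representations of the
M\"obius group, which move this one algebra into a local covariant net
on $M^2$. Their second theorem says that the vacuum correlations of the
BCFT tend to those of $\varphi$ far from the boundary.

The proofs in \cite{LR09} go through the charge structure of $B_+(O)$.
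The symmetry is defined on charged generators by the cocycles of DHR
sectors, and is checked against the product and conjugation laws of
these generators. The limit is computed sector by sector, using
$\alpha$-induction, Frobenius reciprocity and two analytic
continuations. Our purpose is to prove both theorems, under the same
assumptions, without any of these tools.

\medskip

The starting point (Sect.~2) is that a smaller double cone algebra is
the relative commutant of some chiral observables in a larger one. An
isomorphism which acts geometrically on $A_+$ therefore acts
geometrically on $B_+$.

The modular groups of $\varphi$ are such isomorphisms, and six of them
give coordinates on the two-dimensional M\"obius group. The group law
can fail only by an automorphism of $B_+(O)$ fixing $A_+(O)$. Because
the index is finite, no such automorphism other than the identity is
close to the identity. This yields the first theorem (Sect.~3).

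For the second theorem (Sect.~4) we note that, up to a dilation, moving
a double cone away from the boundary is the same as shrinking it to a
point. The algebra of a point is trivial, so all normal states agree in
the limit. The argument gives convergence in norm, which is more than
was stated in \cite{LR09}.

\medskip

Several ingredients have a history. The state $\varphi$ and the
definition of the net by transport of one algebra are those of
\cite{LR09}. Weiner \cite[Sect.~4.3]{W} used the modular theory of the
product vacuum on two intervals to obtain piecewise M\"obius
covariance. Longo, Martinetti and Rehren \cite[Prop.~3]{LMR} proved
geometric modular action on $B_+(O)$ for a different product state,
using diffeomorphism covariance and the canonical endomorphism.
Generating spacetime symmetries from modular groups is the method of
\cite{BGL95,GLW}, and is applied to the chiral observables in
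\cite[App.~A]{LR09}. The use of a wedge and of bases common to all local
algebras is close to \cite{CKL}. The shrinking argument is the one
Roberts \cite{Ro} introduced for dilation invariant theories. Recently
Gui \cite{G} has constructed the bulk net in the case $B=A$ by Connes
fusion, assuming diffeomorphism covariance but not rationality.

Sectors appear only in the appendix, where we check that our symmetry
is given by the formula of \cite{LR09}.

\section{Local algebras and their chiral part}

Throughout, $A$ is a local M\"obius covariant net which is completely
rational \cite{KLM}: it is split and strongly additive, and its
two-interval subfactors $A(I)\vee A(J)\subset A(K)'\cap A(L)$ have
finite index. $B\supset A$ is a M\"obius covariant net on $\RR$ in its
vacuum representation, with vacuum $\omega=(\Omega,\cdot\,\Omega)$. Its
covariance extends the M\"obius action $\alpha$ on $A$. It is relatively
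local with respect to $A$, and $A(I)'\cap B(I)=\CC$. We do not assume
that $B$ is local, nor that $A$ is diffeomorphism covariant. Intervals
are open and bounded. If $E$ is a finite union of intervals, $A(E)$ is
the von Neumann algebra generated by their algebras.

We use the following standard facts.

\begin{itemize}
\item[(a)] \cite{BGL93} The net $A$ is continuous from inside and Haag
dual on the circle. With strong additivity, the latter gives
\begin{equation}\label{dual}
A(I)\cap A(I\setminus\ol{I_1})'=A(I_1)\qquad(I_1\subset I).
\end{equation}
The modular group of $\omega$ on $A(I)$, $I=(p,q)$, is
$\sigma_{-t}=\alpha_{\exp tX_I}$, where
\begin{equation}\label{X}
X_I=2\pi\,\frac{(u-p)(q-u)}{q-p}\,\partial_u .
\end{equation}

\item[(b)] \cite{LR95,KL,LR04} $\Omega$ is cyclic and separating for
every $B(I)$, and the projection $e$ onto $\ol{A(I)\Omega}$ does not
depend on $I$. The formula $\eps(b)\Omega=eb\Omega$ defines normal
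conditional expectations $\eps:B(I)\to A(I)$ of finite index.

\item[(c)] \cite{PP,Ko,T} A normal conditional expectation $\mu:M\to N$
between infinite factors has finite index if and only if
$\mu(m)\geq\lambda m$ for some $\lambda>0$ and all $m\geq0$. It then has
a basis, i.e., finitely many $m_i\in M$ such that
$m=\sum_i m_i\,\mu(m_i^*m)$ for all $m\in M$. If $N'\cap M=\CC$, there is
no other normal conditional expectation onto $N$. For a faithful normal
state $\xi$ on $N$, the modular group of $\xi\circ\mu$ restricts to that
of $\xi$.
\end{itemize}

Fix a reference double cone $O_0=I_0\times J_0$ and put the origin of
time in $K_0$. Let $\DD$ be the set of double cones $I\times J$ with
$\ol J\subset(-\infty,0)$ and $\ol I\subset(0,\infty)$. It contains $O_0$
and is directed by inclusion. Unless stated otherwise, double cones
belong to $\DD$.

The inclusion (\ref{alg}) is irreducible with finite index \cite{LR04}.
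We recall why. An element of $B_+(O)\cap A_+(O)'$ commutes with $A(J)$,
$A(K)$ and $A(I)$, hence with $A(L)$. As it lies in $B(L)$, it is a
scalar. Next, $\eps$ maps $B_+(O)$ into $A(K)'\cap A(L)$. Composing with
the expectation of the two-interval subfactor, we get a conditional
expectation
\[
\mu_O:B_+(O)\to A_+(O),
\]
which satisfies an inequality as in (c) because both factors do.

\stm{Lemma 1}{Let $O_1=I_1\times J_1\subset O=I\times J$, and let
$C=A(I\setminus\ol{I_1})\vee A(J\setminus\ol{J_1})$. Then
\[
A_+(O_1)=A_+(O)\cap C',\qquad B_+(O_1)=B_+(O)\cap C'.
\]}

{\it Proof:} By the split property $A_+(O)\cong A(I)\otimes A(J)$, so the
first equation follows from (\ref{dual}) and the commutation theorem for
tensor products.

For the second, note that $K\subset K_1\subset L_1\subset L$ and
$C=A(K_1\setminus\ol K)\vee A(L\setminus\ol{L_1})$. This gives
``$\subset$''. Let $v_i\in B(K)$ be a basis for $\eps$. By (b), the basis
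property is equivalent to $\sum_i v_iev_i^*=1$, a condition which does
not refer to the interval. So the $v_i$ are also a basis in $B(K_1)$ and
in $B(L)$.

Now let $b\in B_+(O)\cap C'$. It commutes with $B(K)$ and with
$A(K_1\setminus\ol K)$, hence with $A(K_1)$ by strong additivity, hence
with $B(K_1)=\sum_iv_iA(K_1)$. Moreover $v_i^*b$ commutes with
$A(L\setminus\ol{L_1})$, and then so does $\eps(v_i^*b)\in A(L)$. By
(\ref{dual}), $\eps(v_i^*b)\in A(L_1)$. Thus
$b=\sum_iv_i\,\eps(v_i^*b)\in B(L_1)$. \QED

Since $\mu_O$ preserves commutation with $C$, it maps $B_+(O_1)$ onto
$A_+(O_1)$. By uniqueness it restricts to $\mu_{O_1}$, and we drop the
subscript. The split property provides the faithful normal state
$\xi(a_1a_2)=\omega(a_1)\omega(a_2)$ on $A_+(O)$, where $a_1\in A(I)$,
$a_2\in A(J)$. Hence
\[
\varphi=\xi\circ\mu
\]
is a single state on $\bigcup_{O\in\DD}B_+(O)$, faithful and normal on
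each $B_+(O)$.

\medskip

Let $G$ be the universal covering of
$PSL(2,\RR)\times PSL(2,\RR)$. It acts on the product of two copies of
the universal covering of the circle, which contains $M^2$ as an open
square; $gO$ always refers to this action. Any two double cones in $M^2$
are related by an element of $G$. The stabilizer of $O=I\times J$ is the
connected group generated by $(X_I,0)$ and $(0,X_J)$. We put
$X_O=(X_I,X_J)$.

If $O$ and $gO$ are in $\DD$, where $g=(g_1,g_2)$, the split property
gives an isomorphism $\alpha_g:A_+(O)\to A_+(gO)$ with
$\alpha_g(a_1a_2)=\alpha_{g_1}(a_1)\alpha_{g_2}(a_2)$. It preserves
$\xi$. By a {\em lift of $g$ on $O$} we mean a *-isomorphism of $B_+(O)$
onto $B_+(gO)$ which extends $\alpha_g$. Products and inverses of lifts
are lifts.

\stm{Lemma 2}{(i) A lift of $g$ on $O$ preserves $\varphi$, and restricts
to a lift of $g$ on every $O_1\subset O$.\\
(ii) The modular automorphism $\sigma^O_{-t}$ of $(B_+(O),\varphi)$ is a
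lift of $\exp tX_O$ on $O$.}

{\it Proof:} (i) For a lift $\beta$, the uniqueness of $\mu$ gives
$\mu\circ\beta=\alpha_g\circ\mu$, so $\varphi\circ\beta=\varphi$. Also,
$\beta$ takes the algebra $C$ of the pair $O_1\subset O$ to that of the
pair $gO_1\subset gO$. Hence $\beta(B_+(O_1))=B_+(gO_1)$ by Lemma~1.

(ii) By (c), $\sigma^O$ restricts to the modular group of the product
state $\xi$, which is given by (a). \QED

\section{The 2D symmetry from modular groups}

Let $(\hat\pi,\hat\HH,\Xi)$ be the GNS triple of $\varphi$ on
$\bigcup_OB_+(O)$. The representation $\hat\pi$ is normal and faithful on
each $B_+(O)$, and we write $M(O)=\hat\pi(B_+(O))$. The next lemma shows
that $\hat\HH$ is also the GNS space of the single algebra $B_+(O_0)$,
the space used in \cite{LR09}.

\stm{Lemma 3}{$\Xi$ is cyclic and separating for every $M(O)$.}

{\it Proof:} It is separating because $\varphi$ is faithful. Put
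$\HH(O)=\ol{M(O)\Xi}$. Since $\DD$ is directed, it suffices to show that
$\HH(O_1)=\HH(O_2)$ whenever $O_1\subset O_2$.

Suppose first that they have the same future tip. Enlarge $O_2$ to a
double cone $O$ by moving its past tip slightly back in time. The flow of
$X_O$ attracts to the future tip, so $(\exp tX_O)O_2\subset O_1$ for
large $t$. Let $\Delta$ be the modular operator of $(M(O),\Xi)$ on
$\HH(O)$, let $m\in M(O_2)$, and let $\eta\perp\HH(O_1)$. By Lemma~2,
the function $t\mapsto(\eta,\Delta^{-it}m\Xi)$ vanishes for large $t$.
It is the continuous boundary value of a function analytic in a strip,
so it vanishes also at $t=0$. Thus $\HH(O_2)=\HH(O_1)$.

The case of a common past tip is the same, with $t\to-\infty$. In
general, insert between $O_1$ and $O_2$ the double cone with the future
tip of $O_1$ and the past tip of $O_2$. \QED

Let $\Delta_O$ be the modular operator of $(M(O),\Xi)$. We say that a
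unitary $V$ on $\hat\HH$ {\em lifts $g$ on $O$} if $V\Xi=\Xi$ and
$\hat\pi\inv\circ\Ad V\circ\hat\pi$ is a lift of $g$ on $O$. For example,
$\Delta_O^{-it}$ lifts $\exp tX_O$ on every $O_1\subset O$.

The following is a form of the well-known finiteness of the Galois group
of an irreducible subfactor of finite index.

\stm{Lemma 4}{For each $O$ there is a strong neighbourhood of $1$ in
which $V=1$ is the only unitary that lifts the identity on $O$.}

{\it Proof:} We omit $\hat\pi$. Let $V$ lift the identity, so that
$\gamma=\Ad V$ is an automorphism of $B_+(O)$ fixing $A_+(O)$ pointwise.
Choose a basis $m_i$ for $\mu$ and put $c=\sum_i\gamma(m_i)m_i^*$. For
$m\in B_+(O)$,
\[
\gamma(m)\,c=\sum_{i,j}\gamma(m_j)\,\mu(m_j^*mm_i)\,m_i^*
=\sum_j\gamma(m_j)\,m_j^*m=c\,m .
\]
In particular $c$ commutes with $A_+(O)$, so it is a scalar, namely
$c=\varphi(c)=\sum_i(Vm_i^*\Xi,m_i^*\Xi)$. This is nonzero for $V$ near
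$1$. Then $\gamma(m)=m$ for all $m$, and $V=1$ by Lemma~3. \QED

\stm{Proposition 1}{There is a unique strongly continuous unitary
representation $U$ of $G$ on $\hat\HH$ such that $U(g)$ lifts $g$ on $O$
whenever $O$ and $gO$ are in $\DD$. It satisfies
$U(\exp tX_O)=\Delta_O^{-it}$.}

{\it Proof:} From (\ref{X}) we get, for $p<q<r$,
\begin{equation}\label{diff}
X_{(p,r)}-X_{(p,q)}=2\pi\Big(\frac1{q-p}-\frac1{r-p}\Big)(u-p)^2\,\partial_u .
\end{equation}
Three values of $p$ give vector fields spanning $sl(2,\RR)$. Fix $O$.
Varying the two intervals separately, we see that the $X_Q$ with
$Q\supset\ol O$ span the Lie algebra of $G$. Choose a basis
$X_{Q_1},\dots,X_{Q_6}$ among them. Each $g$ near the identity can be
written as $g=\exp t_1X_{Q_1}\cdots\exp t_6X_{Q_6}$ with unique small
$t_k$, which depend continuously on $g$. Define
\begin{equation}\label{U}
U(g)=\Delta_{Q_1}^{-it_1}\cdots\Delta_{Q_6}^{-it_6}.
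\end{equation}

Choose $O_1\supset\ol O$ with closure in $\bigcap_kQ_k$. For small $t_k$,
the successive images of $O_1$ under the six flows remain in
$\bigcap_kQ_k$. By Lemma~2, $U(g)$ lifts $g$ on $O_1$ and on all double
cones inside it. Hence, for $g$ and $h$ near the identity, the unitary
$U(gh)^*U(g)U(h)$ lifts the identity on $O$. It tends strongly to $1$ as
$g$ and $h$ tend to the identity. By Lemma~4, $U(gh)=U(g)U(h)$ near the
identity. Since $G$ is simply connected, (\ref{U}) extends to a strongly
continuous representation of $G$, which fixes $\Xi$.

Suppose that two representations $U$, $U'$ both lift all $g$ near the
identity on one double cone. Lemma~4, applied to $U(g)^*U'(g)$, shows
that they agree near the identity, and so everywhere. This proves
uniqueness. It also shows that $U$ does not depend on $O$, because the
representation built from a larger double cone serves for $O$ as well.
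The same argument for one-parameter groups gives
$U(\exp tX_O)=\Delta_O^{-it}$.

It remains to pass from small $g$ to the set $G_O=\{g:gO\in\DD\}$. This
open set is connected, since it fibres over the connected set $\DD$ with
the stabilizer of $O$ as fibre. Let $g\in G_O$. For $h$ near the
identity, $U(h)$ lifts $h$ on $gO$. So $U(hg)$ lifts $hg$ on $O$ if and
only if $U(g)$ lifts $g$ on $O$. This property is thus locally constant
on $G_O$, and it holds at the identity. \QED

We write $\beta_g$ for the lift implemented by $U(g)$. For double cones
in $M^2$ we set
\begin{equation}\label{net}
B_{2D}(gO_0)=U(g)\,M(O_0)\,U(g)^* .
\end{equation}
This is well defined, because by Prop.~1 the stabilizer of $O_0$
preserves $M(O_0)$.

\stm{Theorem 1}{The algebras (\ref{net}) form an isotonous and local net
on $M^2$, covariant under $U$. One has $B_{2D}(O)=\hat\pi(B_+(O))$ for
all $O\in\DD$, and $U$ has positive energy in both lightlike directions.}

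{\it Proof:} Covariance is immediate from (\ref{net}), and
$B_{2D}(O)=M(O)$ for $O\in\DD$ by Prop.~1. A large spatial translation
takes any two double cones of $M^2$ into $\DD$, so it suffices to check
isotony and locality for $B_+$. Both can be read off (\ref{alg}):
$O_1\subset O_2$ means $K_2\subset K_1$ and $L_1\subset L_2$, while
spacelike separation means $L_1\subset K_2$ or $L_2\subset K_1$.

Positivity follows by a standard modular argument (cf.\ \cite{Wi}). Write
$U(\exp tX)=e^{itH(X)}$, so that $H(X_O)=-\log\Delta_O$. Let
$O_1=(p,q)\times J\subset O=(p,r)\times J$ with $q<r$. The Tomita
operator of $M(O)$ extends that of $M(O_1)$, whence
$\Delta_O\leq\Delta_{O_1}$ as forms. The logarithm is operator monotone,
so $H(X_O-X_{O_1})\geq0$ on the smooth vectors of $U$, which are a core.
By (\ref{diff}), $X_O-X_{O_1}$ is a positive multiple of
$((u-p)^2\partial_u,0)$. The M\"obius transformation $u\mapsto-1/(u-p)$
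takes this to $(\partial_u,0)$. Hence $H(\partial_u,0)\geq0$, and
likewise $H(0,\partial_u)\geq0$. \QED

{\bf Remark:} The six double cones in (\ref{U}) may be chosen inside
$O_0$. So the 2D theory is determined by the restriction of
$A_+\subset B_+$ to $O_0$ and the M\"obius action on $A$. On the other
hand, neither $U$ nor the net depends on the choice of $O_0\in\DD$.

\section{Far from the boundary}

The limit rests on the fact that a point carries no observables.

\stm{Lemma 5}{Let $O_n\subset O$ be a decreasing sequence of double cones
whose closures intersect in a single point of $O$. If $f$ is a normal
functional on $B_+(O)$ with $f(1)=0$, then
$\|f|_{B_+(O_n)}\|\to0$.}

{\it Proof:} Let $b_n\in B_+(O_n)$ with $\|b_n\|\leq1$, and let $b$ be a
weak limit point of this sequence. It lies in every $B_+(O_n)$, so it
commutes with all $A(I\setminus\ol{I_n})$ and $A(J\setminus\ol{J_n})$. By
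inner continuity and strong additivity these algebras generate $A_+(O)$.
Hence $b$ is a scalar, and $f(b)=0$. By weak compactness of the unit
ball, $f(b_n)\to0$ for every such sequence. \QED

Let $O=I\times J\in\DD$ and $x>0$. The shift away from the boundary takes
$O$ to $O_x=(I+x)\times(J-x)\in\DD$. Let $\beta_x:B_+(O)\to B_+(O_x)$ be
its lift from Prop.~1.

\stm{Theorem 2}{As $x\to\infty$, the states $\omega\circ\beta_x$ converge
to $\varphi$ in norm on $B_+(O)$. In particular, for all
$b_1,\dots,b_n\in B_+(O)$,
\[
\lim_{x\to\infty}\big(\Omega,\beta_x(b_1\cdots b_n)\,\Omega\big)
=\xi\circ\mu(b_1\cdots b_n)=\big(\Xi,\hat\pi(b_1\cdots b_n)\,\Xi\big).
\]}

{\it Proof:} The dilations $u\mapsto\lambda u$ are symmetries of $B$ which
preserve $\omega$. They act on the algebras (\ref{alg}) as lifts, so by
Lemma~2 they preserve $\varphi$, and so does $\beta_x$. Therefore
\[
\big\|(\omega\circ\beta_x-\varphi)|_{B_+(O)}\big\|
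=\big\|(\omega-\varphi)|_{B_+(O_x)}\big\|
=\big\|(\omega-\varphi)|_{B_+(x\inv O_x)}\big\| .
\]
The double cone $x\inv O_x=(1+x\inv I)\times(-1+x\inv J)$ is eventually
contained in any neighbourhood of the point $(t+x,t-x)=(1,-1)$. Apply
Lemma~5 at this point to $f=\omega-\varphi$. \QED

\stm{Corollary}{Every $U$-invariant vector is a multiple of $\Xi$.}

{\it Proof:} Let $\eta\perp\Xi$ be invariant, and put
$f(b)=(\eta,\hat\pi(b)\Xi)$. Since $f\circ\beta_g=f$, the norm of $f$ on
$B_+(O)$ does not depend on $O$. It is zero by Lemma~5, and $\eta=0$ by
Lemma~3. \QED

\section{Conclusion}

The 2D symmetry of a BCFT is generated by the modular groups of the
extended product state, and the 2D vacuum is the short distance limit of
the boundary vacuum at an interior point. Neither statement requires
knowing which charged fields the theory contains. Besides the split
property and strong additivity, what matters is that
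$A_+(O)\subset B_+(O)$ is irreducible with finite index. The two
arguments are independent of each other: the proof of Thm.~2 uses only
Sect.~2 and applies to any choice of lifts of the shifts.

Sectors are of course needed to describe the resulting theory, i.e., to
decompose $\hat\HH$ and to identify $B_{2D}$ with the $\alpha$-induction
construction of \cite{R}. For these matters we have nothing to add to
\cite{LR04,LR09}.

\appendix

\section{The action on charged intertwiners}

We show that $\beta_g$ and $U$ coincide with the objects defined in
\cite{LR09}. Nothing above depends on this.

Let $\rho_1$, $\rho_2$ be irreducible DHR endomorphisms of $A$, localized
in $I_0$ and $J_0$, and let $\rho=\rho_1\rho_2$. The charged intertwiners
are the $\psi\in B_+(O_0)$ with $\psi a=\rho(a)\psi$ for all local
observables $a$ of $A$. By irreducibility and finite index they form a
finite-dimensional Hilbert space $H_\rho$ with inner product
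$\psi^*\psi'$.

The $\rho_i$ are M\"obius covariant \cite{GL}. Their cocycles
$z_i(g_i)=U_0(g_i)U_{\rho_i}(g_i)^*$, with $U_0$ the vacuum
representation, are strongly continuous and intertwine $\rho_i$ with
$\rho_i^g=\alpha_{g_i}\rho_i\alpha_{g_i}\inv$. For $g\in G_{O_0}$, put
$z(g)=z_1(g_1)z_2(g_2)$. By Haag duality, $z(g)\in A_+(O)$ whenever
$O\supset O_0\cup gO_0$. It intertwines $\rho$ with
$\rho^g=\rho_1^g\rho_2^g$, and $z(hg)=\alpha_h(z(g))\,z(h)$ for $h$ near
the identity.

\stm{Proposition 2}{For $g\in G_{O_0}$, $a_1\in A(I_0)$, $a_2\in A(J_0)$
and $\psi\in H_\rho$,
\begin{equation}\label{cocycle}
\beta_g(a_1a_2\,\psi)=\alpha_{g_1}(a_1)\,\alpha_{g_2}(a_2)\,z(g)\,\psi .
\end{equation}}

{\it Proof:} The relation $\beta_g(\psi)\,a=\rho^g(a)\,\beta_g(\psi)$
holds for $a\in A_+(gO_0)$ because $\beta_g$ is a lift. It holds for $a$
localized outside $g_1I_0\cup g_2J_0$, because such $a$ is fixed by
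$\rho^g$ and commutes with $B_+(gO_0)$. By strong additivity it holds for
all $a$. Thus
\[
T(g)\psi:=z(g)^*\beta_g(\psi)\in B_+(O)
\]
satisfies the same intertwining relation as $\psi$. Since $\rho$ is
localized in $I_0\cup J_0$, Lemma~1 places $T(g)\psi$ in $B_+(O_0)$. So
$T(g)$ is an isometry of $H_\rho$, continuous in $g$. The cocycle
identity gives $T(hg)=T(h)T(g)$ for $h$ near the identity. Now
$sl(2,\RR)$ has no nontrivial finite-dimensional unitary representation,
so $T=1$ near the identity. Then $T$ is locally constant on the connected
set $G_{O_0}$, and $T=1$ everywhere. \QED

In \cite{LR09}, (\ref{cocycle}) is the definition of $\beta_g$, both for
the semigroup of those $g$ which take $O_0$ into itself and for the
shifts. The representation of $G$ is there generated by the operators
$\hat\pi(b)\Xi\mapsto\hat\pi(\beta_g(b))\Xi$ with $g$ in that semigroup,
and these are our $U(g)$. Hence (\ref{net}) is the net of
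\cite[Thm.~1]{LR09}, and our Thm.~2 contains \cite[Thm.~2]{LR09}.

\end{document}
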